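\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Cl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Om}{\overline\Omega_A\mathsf S}
\newcommand{\Gpi}{\overline{\mathsf G_\pi}}
\newcommand{\DOH}{\mathsf{DO}\cap\overline{\mathsf H}}
\newcommand{\eqV}{=_{\mathsf V}}
\newcommand{\eqH}{=_{\mathsf H}}

\begin{document}

\title{A direct proof of pointlike reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Almeida, Costa and Zeitoun proved that, for every set $\pi$ of
  primes, the pseudovariety of finite semigroups whose subgroups are
  $\pi$-groups is $\kappa_\pi$-reducible for pointlike and for
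  idempotent pointlike sets. We give a short self-contained proof, made
  of a pumping lemma and one induction with two cases. It uses neither
  the Henckell--Rhodes--Steinberg description of the pointlike sets,
  which it yields as a by-product, nor Henckell's theorem on idempotent
  pointlike sets. We also simplify the proofs of the companion results
  for the pseudovarieties $\DOH$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A subset of a finite semigroup is pointlike for a pseudovariety \pv V
when its elements are values of pseudowords that \pv V cannot tell
apart. Such sets govern the separation of regular languages by
\pv V-recognizable ones~\cite{Alm99}, and their idempotent variant
governs membership in Mal'cev products~\cite{Hen04}. Reducibility, in
the sense of Almeida and Steinberg~\cite{AS00}, asks that the
pseudowords can be replaced by terms in a prescribed signature.

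Almeida, Costa and Zeitoun~\cite{ACZ} established this property, for
both kinds of sets, for the pseudovarieties $\Gpi$, which include the
pseudovariety \pv A of aperiodic semigroups. Their argument attaches
terms to the sets produced by the algorithm of Henckell, Rhodes and
Steinberg~\cite{HRSa}. Most of the work is therefore in the theorem that
this algorithm finds all pointlike sets, and in a second theorem, due to
Henckell~\cite{Hen04,HRSb}, for the idempotent case. They also treated
the pseudovarieties $\DOH$, which include \pv{DA}, under reducibility
hypotheses on the pseudovariety of groups~\pv H.

In this paper, we prove the result on $\Gpi$ from first principles
(Section~\ref{sec:pi}). The idea is to let the sets that are witnessed
by terms act on a family of sets closed under union, and to argue by
induction on the size of the family. No Green's relations,
Sch\"utzenberger groups, expansions or semidirect products are needed.
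In Section~\ref{sec:DO}, we prove the results on $\DOH$. There we keep
the strategy of~\cite{ACZ}, but dispense with central basic
factorizations and their case analysis, and deduce both theorems from
one decomposition.

\section{Preliminaries}
\label{sec:prelims}

Background on finite and profinite semigroups may be found
in~\cite{Alm95,RS09}. Throughout, $A$ is a finite alphabet, $\Om$ is the
free profinite semigroup on~$A$, and $\varphi:\Om\to S$ is a continuous
homomorphism onto a finite semigroup. We adjoin the empty word to $\Om$
and a new identity to~$S$, obtaining monoids $F$ and $M$ and a
homomorphism $\varphi:F\to M$. Elements of $F$ are \emph{pseudowords}.
For a pseudovariety \pv V, we write $u\eqV v$ if every continuous
homomorphism from $F$ to a monoid of \pv V identifies $u$ and~$v$. Our
pseudovarieties either consist of groups or are closed under adjoining
an identity, so for nonempty $u$ and $v$ this says that \pv V satisfies
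the pseudoidentity $u=v$.

An \emph{implicit signature} $\sigma$ is a set of implicit operations
that includes multiplication. The \emph{$\sigma$-terms} are the
pseudowords obtained from letters by these operations, together with the
empty word. Apart from multiplication, the signature $\omega$ consists
of $x^\omega$, and the signature $\kappa$ of $x^{\omega-1}$.

The \emph{\pv V-pointlike} subsets of $S$ are the sets
$\{\varphi(u_1),\ldots,\varphi(u_n)\}$ where the $u_i\in\Om$ satisfy
\begin{equation}
  \label{eq:pl}
  u_1\eqV\cdots\eqV u_n.
\end{equation}
The \emph{\pv V-idempotent pointlike} subsets are defined likewise by
\begin{equation}
  \label{eq:ipl}
  u_1\eqV\cdots\eqV u_n\eqV u_n^2.
\end{equation}
Neither notion depends on $\varphi$; see~\cite{Alm99,RS09}. One says
that \pv V is \emph{$\sigma$-reducible for pointlike sets} if, for every
$\varphi$ and every solution $(u_i)$ of~\eqref{eq:pl}, there is a
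solution $(w_i)$ in $\sigma$-terms with $\varphi(w_i)=\varphi(u_i)$ for
all~$i$. For idempotent pointlike sets, one uses~\eqref{eq:ipl} instead.
Since $1\notin S$, the $w_i$ are automatically nonempty.

The \pv A-pointlike sets were first computed by Henckell~\cite{Hen88}.
His result was extended to $\Gpi$ in~\cite{HRSa}, and to all
pseudovarieties $\overline{\pv H}$ by van Gool and
Steinberg~\cite{GSb}, with another proof by Henckell and
Herman~\cite{HH}. These extensions build an automaton from Green's
relations and a blowup operator on a semigroup of sets, and then analyze
the subgroups of its transition semigroup. For \pv A there are shorter,
inductive proofs, by Place and Zeitoun~\cite{PZ} and by van Gool and
Steinberg~\cite{GSa}. The latter has three cases and uses a two-sided
semidirect decomposition; it leaves larger pseudovarieties for future
work. To obtain the theorem of~\cite{ACZ} from any of these proofs, one
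must still construct the terms and treat idempotent pointlike sets.

Several of our ingredients are borrowed. Induction on the number of
states and then of letters, cutting words at a letter that is not a
permutation, is Wilke's scheme~\cite{Wil}. It underlies~\cite{PZ,GSa}
and is close to proofs of the Krohn--Rhodes theorem such as~\cite{DKS}.
Functions that approximate a product of sets from above appear
in~\cite{CGM}. Lemma~\ref{l:pump} adapts the pumping step in the proof
of~\cite[Theorem~3.1]{ACZ}. Multiplying unions of cyclic groups goes
back to~\cite{Hen88}, and the role of closure under concatenation for
idempotent pointlike sets to~\cite{Hen04,HRSb}. What we add is the
choice of states in Proposition~\ref{p:main}, together with a single
operation $P\mapsto P^\sharp$ that serves for both problems and lets the
induction handle every~$\pi$.

\section{Reducibility of \texorpdfstring{$\Gpi$}{G-pi-bar}-pointlike sets}
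\label{sec:pi}

Fix a set $\pi$ of primes, with complement $\pi'$. A \emph{$\pi$-number}
is a positive integer with all prime factors in~$\pi$. In this section,
$\pv V=\Gpi$ is the pseudovariety of finite semigroups in which the
order of each subgroup is a $\pi$-number.

We recall the signature of~\cite{ACZ}. The infinite exponents of
pseudowords form the group $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$,
whose zero is~$\omega$. Let $\nu_\pi\in\widehat{\mathbb Z}$ have
component $0$ at the primes in $\pi$ and $1$ at the others, so that
\pv V satisfies $x^{\nu_\pi}=x^\omega$. The signature $\kappa_\pi$ is
obtained by adding to $\kappa$ the operations $x^\mu$ such that
$k(\mu+1)=\nu_\pi-1$ for some positive integer~$k$.

Write
$$|M|!=mk,\qquad\text{$m$ a $\pi$-number, $k$ a $\pi'$-number.}$$
The integer $k$ is invertible in $\mathbb Z_p$ for $p\in\pi$, and the
other components of $\nu_\pi-1$ vanish. Hence there is
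$\rho\in\widehat{\mathbb Z}$ with $1+k\rho=\nu_\pi$, and
$x^\rho=x^{\rho-1}x$ is a $\kappa_\pi$-term. In this section, a
\emph{term} is a term in multiplication and the operation $x^\rho$.

For $v\in F$, let
$$W(v)=\{\varphi(w): w\text{ is a term and }w\eqV v\}.$$
Let \Cl W be the set of all subsets of $M$ that are contained in
some~$W(v)$. It contains the singletons, and it is a monoid under
multiplication of sets because $W(v)W(v')\subseteq W(vv')$. We have to
show that it contains every pointlike set. For $P\subseteq M$, put
$$P^\sharp=\bigcup_{j\ge|M|}P^{mj}.$$

\begin{Lemma}
  \label{l:pump}
  If $P\subseteq W(v)$, then $P^\sharp\subseteq W(v^\omega)$.
\end{Lemma}

\begin{proof}
  Let $s$ be a product of $mj$ elements of $P$, with $j\ge|M|$. Two of
  the prefixes of lengths $0,\ldots,|M|$ of this product have the same
  value. Thus $s=xy$ and $xe=x$, where $x\in P^i$, $y\in P^{mj-i}$ and
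  $e\in P^d$ with $1\le d\le|M|$. As $d$ divides $mk$, we may replace
  $e$ by a power and assume that $e\in P^{mk}$. Choose terms
  $w_x\eqV v^i$, $w_e\eqV v^{mk}$ and $w_y\eqV v^{mj-i}$ with values
  $x$, $e$ and~$y$. The term $w=w_x(w_e^\rho)^jw_y$ has value $s$, and
  $$w\eqV v^{mj(1+k\rho)}=(v^{\nu_\pi})^{mj}\eqV v^\omega.\qedhere$$
\end{proof}

Let $B$ be a finite alphabet. Call a function $f$ from $B^*$ to a finite
set \emph{periodic} if it is computed by a finite automaton and there is
a threshold $N$ such that
$$f(xy^{j+m}z)=f(xy^jz)\qquad(x,y,z\in B^*,\ j\ge N).$$
A language is periodic if its characteristic function is. We need two
remarks.
\begin{enumerate}
\item[(P1)] \emph{A periodic function $f$ on $A^*$ extends continuously
    to $F$, and then $u\eqV v$ implies $f(u)=f(v)$.} Indeed, $f$ factors
  through the product of the syntactic monoids of its fibers. This
  finite monoid satisfies $t^{N+m}=t^N$, so it belongs to~\pv V.
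\item[(P2)] \emph{A product $KL$ of periodic languages is periodic.}
  Indeed, $KL$ is regular. Let $N$ be a threshold for $K$ and $L$, and
  let $j>2(N+m)$. If $xy^jz$ is cut into a word of $K$ and a word of
  $L$, then one of the two contains $N+m$ consecutive copies of $y$ from
  $y^j$, and there we may insert or delete $m$ copies.
\end{enumerate}

Now let \Cl Q be a nonempty family of subsets of $M$ that is closed
under binary unions, and put
$$\Cl W_{\Cl Q}=\{P\in\Cl W: XP\in\Cl Q\text{ for all }X\in\Cl Q\}.$$
This monoid acts on \Cl Q by right multiplication. It is closed under
$P\mapsto P^\sharp$, since $P^\sharp\in\Cl W$ by Lemma~\ref{l:pump} and
$XP^\sharp$ is a union of members $XP^{mj}$ of~\Cl Q.

\begin{Prop}
  \label{p:main}
  For every such family \Cl Q, every finite alphabet $B$ and every
  monoid homomorphism $h:B^*\to\Cl W_{\Cl Q}$, there is a periodic
  function $f:B^*\to\Cl W_{\Cl Q}$ such that
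  $$Xh(w)\subseteq Xf(w)\qquad(X\in\Cl Q,\ w\in B^*).$$
\end{Prop}

\begin{proof}
  We use induction on the pair $(|\Cl Q|,|B|)$, ordered
  lexicographically.

  \smallskip
  \emph{Case 1: $h(b)$ permutes \Cl Q for every $b\in B$.} This includes
  $B=\emptyset$. The action defines a homomorphism $\theta$ from $B^*$
  onto a group $G$ of permutations of~\Cl Q, written $X\mapsto X\cdot g$.
  For each $g\in G$, choose $P_g\in h(B^*)$ acting as~$g$. For
  $X\in\Cl Q$, the set $XP_g^\sharp=\bigcup_{j\ge|M|}X\cdot g^{mj}$
  contains both $X$ and $X\cdot g^m$. Hence the product
  $Y=\prod_{g\in G}P_g^\sharp\in\Cl W_{\Cl Q}$, taken in any order,
  satisfies $X\cdot g^m\subseteq XY$ for all $X\in\Cl Q$ and $g\in G$.

  The $m$th powers generate a normal subgroup $K$ of $G$, and each
  element of $K$ is a product of $|G|$ of them. Therefore
  $X\cdot g\subseteq XY^{|G|}$ for all $g\in K$. Fix representatives of
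  the cosets of $K$, let $r(w)$ represent $K\theta(w)$, and put
  $$f(w)=Y^{|G|}P_{r(w)}.$$
  Writing $\theta(w)=g\,r(w)$ with $g\in K$, we get
  $Xh(w)=(X\cdot g)P_{r(w)}\subseteq Xf(w)$. The function $f$ is
  periodic, as it factors through the group $G/K$, which satisfies
  $t^m=1$.

  \smallskip
  \emph{Case 2: for some $b\in B$, the set $C=h(b)$ does not permute
    \Cl Q.} The family $\Cl Q'=\{XC:X\in\Cl Q\}$ is closed under binary
  unions and properly contained in~\Cl Q. Let $B_1=B\setminus\{b\}$.
  Induction, applied to \Cl Q and the restriction of $h$, gives
  $f_1:B_1^*\to\Cl W_{\Cl Q}$. Let $B_2$ be an alphabet with one letter
  $[P]$ for each $P\in\Cl W_{\Cl Q}$. Since $PC$ maps all of \Cl Q into
  $\Cl Q'$, the rule $h_2([P])=PC$ defines a homomorphism
  $h_2:B_2^*\to\Cl W_{\Cl Q'}$. Induction, applied to $\Cl Q'$ and
  $h_2$, gives $f_2:B_2^*\to\Cl W_{\Cl Q'}$.

  Write $w\in B^*$ as $u_0bu_1\cdots bu_r$ with $u_i\in B_1^*$. If
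  $r=0$, put $f(w)=f_1(w)$. Otherwise, put
  $$\tilde w=[f_1(u_1)]\cdots[f_1(u_{r-1})],\qquad
  f(w)=f_1(u_0)\,C\,f_2(\tilde w)\,f_1(u_r).$$
  The four factors belong to \Cl W and map, in turn,
  $\Cl Q\to\Cl Q\to\Cl Q'\to\Cl Q'\to\Cl Q$. So
  $f(w)\in\Cl W_{\Cl Q}$. For $X\in\Cl Q$, replace each $h(u_i)$ by
  $f_1(u_i)$ in $Xh(w)$, from left to right. All partial products lie in
  \Cl Q, so
  $$Xh(w)\subseteq Xf_1(u_0)C\,h_2(\tilde w)\,f_1(u_r)\subseteq Xf(w),$$
  where the second inclusion holds because $Xf_1(u_0)C\in\Cl Q'$.

  A finite automaton computes $f$: it runs the automaton of $f_1$ on the
  current factor $u_i$, stores the result at the first $b$, and passes
  the result to the automaton of $f_2$ at each later~$b$. Finally, let
  $N$ be a threshold for $f_1$ and $f_2$, and consider $w=xy^jz$ as
  $j\ge1$ varies. If $b$ does not occur in $y$, then only one $u_i$
  varies, and it has the form $x'y^jz'$. If $y=y_1by_2$, then
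  $w=(xy_1b)(y_2y_1b)^{j-1}(y_2z)$. So the first and last of the $u_i$
  are fixed, and $\tilde w=x'(y')^{j-1}z'$ for fixed
  $x',y',z'\in B_2^*$. Thus $N+1$ is a threshold for~$f$.
\end{proof}

\begin{Thm}[{\cite[Corollary~3.2]{ACZ}}]
  \label{t:pi}
  For every set $\pi$ of primes, $\Gpi$ is $\kappa_\pi$-reducible for
  pointlike sets and for idempotent pointlike sets.
\end{Thm}

\begin{proof}
  Apply Proposition~\ref{p:main} to the family of all subsets of $M$ and
  to $h(w)=\{\varphi(w)\}$, $w\in A^*$. Taking $X=\{1\}$, we obtain a
  periodic function $f:A^*\to\Cl W$ such that $\varphi(w)\in f(w)$ for
  all words $w$, hence by continuity for all pseudowords.

  Suppose that $u_1\eqV\cdots\eqV u_n$. By (P1), the set $P=f(u_i)$ does
  not depend on~$i$. It contains every $\varphi(u_i)$ and is contained
  in some $W(v)$. This is the assertion on pointlike sets.

  Suppose in addition that $u_i^2\eqV u_i$. Let
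  $L=\{w\in A^*:f(w)=P\}$ and $\ell=m|M|$. As $u_i$ is in the closure of
  $L$, the power $u_i^\ell$ is in the closure of~$L^\ell$. By (P2) and
  (P1), so is $u_i$, because $u_i\eqV u_i^\ell$. Lemma~\ref{l:pump} now
  gives
  $$\varphi(u_i)\in\varphi(L)^\ell\subseteq P^\ell\subseteq P^\sharp
  \subseteq W(v^\omega).$$
  So $\varphi(u_i)$ is the value of a term $w_i\eqV v^\omega$, and these
  terms satisfy~\eqref{eq:ipl}.
\end{proof}

For $\pi=\emptyset$ we have $\rho=\omega$, so the proof produces
$\omega$-terms.

\begin{Cor}
  Both pointlike and idempotent pointlike sets for \pv A are witnessed
  by $\omega$-terms.\qed
\end{Cor}

We also recover the two statements from which the pointlike case is
deduced in~\cite{ACZ}. Let $\Cl{CP}_\pi(S)$ be the least family of
nonempty subsets of $S$ that contains the singletons, is closed under
products and nonempty subsets, and contains $\bigcup_{j\ge1}P^j$ along
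with each member $P$ that generates a cyclic $\pi'$-group.

\begin{Cor}[{\cite[Theorem~3.1]{ACZ}, \cite[Theorem~2.3]{HRSa}}]
  Each member of $\Cl{CP}_\pi(S)$ is the image under $\varphi$ of a set
  of $\kappa_\pi$-terms that are equal over $\Gpi$. Conversely, every
  nonempty $\Gpi$-pointlike subset of $S$ belongs to $\Cl{CP}_\pi(S)$.
\end{Cor}

\begin{proof}
  If $P$ generates a cyclic $\pi'$-group, then $P^m$ generates the same
  group, so $\bigcup_{j\ge1}P^j=P^\sharp$. By Lemma~\ref{l:pump}, it
  follows that $\Cl{CP}_\pi(S)\subseteq\Cl W$.

  For the converse, observe that the proof of Proposition~\ref{p:main}
  applies to any $\pi$-number $m$ and any monoid \Cl W of subsets of $M$
  that contains, with each $P$, a set $P^\sharp$ of the form
  $\bigcup_{j\ge j_0}P^{mj}$. Take $\Cl W=\Cl{CP}_\pi(S)\cup\{\{1\}\}$
  and let $m$ be the largest $\pi$-number dividing $(2^{|S|})!$. Then
  $P^{\omega+m}$ generates a cyclic $\pi'$-group, whose union is such a
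  set $P^\sharp$. As in the proof of Theorem~\ref{t:pi}, every pointlike
  set is contained in a member of~\Cl W.
\end{proof}

\section{Reducibility of \texorpdfstring{$(\DOH)$}{(DO and H-bar)}-pointlike sets}
\label{sec:DO}

Let \pv H be a pseudovariety of groups. In this section, $\pv V=\DOH$:
a finite semigroup lies in \pv V when each of its regular \Cl J-classes
is a subsemigroup of the form $R\times G$, with $R$ a rectangular band
and $G\in\pv H$. We fix an implicit signature $\sigma_0$ and put
$\sigma=\sigma_0\cup\{x^\omega\}$. The \emph{content} $c(u)$ of a
pseudoword $u$ is the set of letters that are factors of~$u$. Since
\pv V contains the finite semilattices, $u\eqV v$ implies $c(u)=c(v)$.

We use two textbook facts; see~\cite[Chapter~8]{Alm95}. The
pseudovariety \pv{DO} is defined by
$(xy)^\omega(yx)^\omega(xy)^\omega=(xy)^\omega$. In a member of \pv{DO},
the elements \Cl J-above a given idempotent form a subsemigroup. The
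next lemma is also standard (compare~\cite{Alm96}), and we prove it for
completeness.

\begin{Lemma}
  \label{l:DO}
  The following hold for pseudowords.
  \begin{enumerate}
  \item If $e$ and $f$ are idempotents, $c(u)\cup c(v)\subseteq
    c(e)=c(f)$ and $u\eqH v$, then $euf\eqV evf$.
  \item If $u\eqH1$ and $u$ has an idempotent factor $e$ with
    $c(e)=c(u)$, then $u^2\eqV u$.
  \item If $xay\eqV x'ay'$, where the letter $a$ occurs in neither $x$
    nor $x'$, then $x\eqV x'$ and $y\eqV y'$. The same holds if $a$
    occurs in neither $y$ nor $y'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  For (1) and (2), we may take $c(e)$ as the alphabet. Let $h$ be a
  continuous homomorphism onto a monoid $T\in\pv V$. Every generator,
  hence every element of $T$, is \Cl J-above $h(e)$. So $h(e)$ lies in
  the minimum ideal $R\times G$, and in (1) so does $h(f)$. The
  projection $\gamma:R\times G\to G$ extends to a homomorphism $T\to G$
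  by $\gamma(t)=\gamma(h(e)th(e))$. In (1), $h(euf)$ and $h(evf)$ have
  the same $R$-coordinate as $h(ef)$, and their $G$-coordinates
  $\gamma(h(u))$ and $\gamma(h(v))$ agree. In (2), $h(u)$ lies in
  $R\times\{1\}$, so it is idempotent.

  For (3), note first that the pseudoidentities $eue=eve$ given by (1),
  over all finite alphabets, define \pv V. Indeed, they include the one
  for \pv{DO}, and they force subgroups to satisfy all pseudoidentities
  of~\pv H. This set of pseudoidentities is closed under substitution.
  Given a continuous homomorphism $h$ from $F$ to a monoid of \pv V,
  define a function $\tau$ on words by
  $$\tau(x)=h(x),\qquad\tau(xay)=(h(x),h(y))\qquad(a\notin c(x)).$$
  Its kernel is a congruence of finite index. So we may regard $\tau$ as
  a homomorphism onto a finite monoid $T'$, and the formulas extend to
  pseudowords by continuity. It suffices to show that $T'\in\pv V$, that
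  is, that $\tau(eue)=\tau(eve)$ for $e,u,v\in F$ as in~(1). This is
  clear if $a\notin c(e)$. Otherwise, write $e=e_0ae_1$ with
  $a\notin c(e_0)$. Then
  $\tau(eue)=\tau(e\cdot eue)=(h(e_0),h(e_1)h(eue))$, which is unchanged
  when $u$ is replaced by~$v$. The last assertion is symmetric.
\end{proof}

Replacing $\varphi$ by the homomorphism
$u\mapsto(\varphi(u),c(u),\min(|u|,2))$ onto its image, we may assume
that $\varphi(u)$ determines $c(u)$ and that
$\varphi^{-1}(\varphi(a))=\{a\}$ for each letter~$a$.

We work with $n$-tuples of pseudowords. Operations, relations and
$\varphi$ apply componentwise, and letters are viewed as constant
tuples. A \emph{\pv V-tuple} is one whose components are equal over
\pv V, and \emph{\pv H-tuples} are defined likewise. A \emph{reduction}
of a tuple $u$ is a \pv V-tuple $w$ of $\sigma$-terms with
$\varphi(w)=\varphi(u)$.

A \emph{block} is a product $ezf$, where $e$ and $f$ are \pv V-tuples of
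idempotent $\sigma$-terms, $z$ is an \pv H-tuple, and all components of
$e$, $z$ and $f$ have the same nonempty content. We call $z$ its
\emph{core}. A \emph{piece} is a block or a letter, a letter being its
own core. Each piece is equal over \pv H to its core.
Lemma~\ref{l:DO}(1) and our assumptions on $\varphi$ give the following
rule.
\begin{enumerate}
\item[(R)] \emph{In a product of pieces, replace each core $z$ by an
    \pv H-tuple $z'$ of $\sigma_0$-terms with $\varphi(z')=\varphi(z)$.
    The result is a reduction of the product.}
\end{enumerate}
In particular, if \pv H is $\sigma_0$-reducible for pointlike sets, then
every product of pieces has a reduction.

\begin{Lemma}
  \label{l:pieces}
  Let \pv H be $\sigma_0$-reducible for pointlike sets. For every
  \pv V-tuple $u$, there is a product $t$ of pieces with
  $\varphi(t)=\varphi(u)$ and $t\eqH u$. If $u\ne1$ and $u^2\eqV u$,
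  then one of the pieces can be taken to be a block of content~$c(u)$.
\end{Lemma}

\begin{proof}
  We use induction on the size of $B=c(u)$. If $B=\emptyset$, take the
  empty product. Otherwise, call a tuple \emph{small} if it is a product
  of letters of $B$ and of \pv V-tuples whose content is a proper subset
  of~$B$. By induction, small tuples satisfy the first assertion, and so
  they have reductions.

  Suppose that $u$ is small, with $N$ such factors. We need only check
  that $u^2\eqV u$ fails. Let $b$ be a word of content $B$, and let $L$
  consist of the words having $b^{2N}$ as a scattered subword. If a
  product of $N$ words lies in $L$, then one of them has $b^2$ as a
  scattered subword. Hence the component $u_1$ is a limit of words
  outside $L$, while $u_1^{2N}$ is a limit of words in~$L$. Since $L$ is
  recognized by a finite \Cl J-trivial monoid, which lies in \pv V, the
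  two differ over~\pv V.

  Suppose that $u$ is not small. Any \pv V-tuple $v$ over $B$ that is
  not small has content~$B$. Given $a\in B$, cut each component of $v$
  after its first~$a$. By Lemma~\ref{l:DO}(3), this splits off a small
  prefix containing $a$ and leaves a \pv V-tuple, which again cannot be
  small. Cycling through the letters of $B$, we obtain factorizations
  $u=p_1\cdots p_jr_j$ for all $j\ge1$, where each $p_j$ is small of
  content $B$ and $r_j$ is a \pv V-tuple that is not small. Choose $i<j$
  with $\varphi(p_1\cdots p_i)=\varphi(p_1\cdots p_j)$, and put
  $x=p_1\cdots p_i$ and $p=p_{i+1}\cdots p_j$. Treating $r_i$ in the
  same way from the right, we arrive at
  $$u=xzy,\qquad\varphi(xp)=\varphi(x),\qquad\varphi(qy)=\varphi(y),$$
  where $x,y,p,q$ are small and $p,z,q$ are \pv V-tuples of content~$B$.

  Let $e$ and $f$ be the $\omega$-powers of reductions of $p$ and~$q$.
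  Then $ezf$ is a block of content $B$, and $x(ezf)y$ agrees with $u$
  under $\varphi$ and over~\pv H. It remains to apply the first
  assertion to the small tuples $x$ and~$y$.
\end{proof}

Lemma~\ref{l:pieces} and (R) show that every \pv V-tuple has a
reduction.

\begin{Thm}[{\cite[Theorem~4.1]{ACZ}}]
  \label{t:DO}
  If \pv H is $\sigma_0$-reducible for pointlike sets, then $\DOH$ is
  $\sigma$-reducible for pointlike sets.\qed
\end{Thm}

Consider labelings of the vertices and edges of a finite directed graph
by elements of $\Om$ such that $xy\eqH z$ whenever an edge labeled $y$
goes from a vertex labeled $x$ to a vertex labeled~$z$. The
pseudovariety \pv H is \emph{graph $\sigma_0$-reducible} if, for every
$\varphi$, each such labeling can be replaced by one that consists of
$\sigma_0$-terms and has the same values under~$\varphi$. By
cancellation in groups, the labels of parallel edges are equal over
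\pv H, and the product of the labels along a cycle is $1$ over~\pv H. In
particular, two vertices joined by $n$ parallel edges show that graph
reducibility implies reducibility for pointlike sets.

\begin{Thm}[{\cite[Theorem~4.3]{ACZ}}]
  \label{t:DOi}
  If \pv H is graph $\sigma_0$-reducible, then $\DOH$ is
  $\sigma$-reducible for idempotent pointlike sets.
\end{Thm}

\begin{proof}
  Let $u\ne1$ be a \pv V-tuple with $u^2\eqV u$. Take $t$ as in
  Lemma~\ref{l:pieces}, with a block of content $c(u)$, and let
  $z_1,\ldots,z_r$ be the cores of its pieces. Then
  $z_1\cdots z_r\eqH u\eqH1$. Form the graph with vertex set
  $\mathbb Z/r\mathbb Z$ and, for $1\le j\le r$, with $n$ parallel edges
  from $j-1$ to $j$ labeled by the components of~$z_j$. Fix a letter $a$
  and, for $0\le j<r$, label the vertex $j$ by the first component of
  $az_1\cdots z_j$.

  Graph reducibility yields \pv H-tuples $z_j'$ of $\sigma_0$-terms with
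  $\varphi(z_j')=\varphi(z_j)$ and $z_1'\cdots z_r'\eqH1$. By (R),
  substituting them for the cores in $t$ gives a reduction $w$ of~$u$,
  and $w\eqH1$. Each component of $w$ has an idempotent factor of
  content $c(u)=c(w)$. Hence $w^2\eqV w$ by Lemma~\ref{l:DO}(2).
\end{proof}

The applications given in~\cite{ACZ} follow as they do there. The
trivial pseudovariety is graph reducible with multiplication alone. The
pseudovarieties \pv G of all finite groups~\cite{Ash,AS00} and \pv{Ab}
of finite Abelian groups~\cite{AD} are graph $\kappa$-reducible. The
pseudovariety $\pv G_p$ of finite $p$-groups is graph
$\sigma_p$-reducible for a signature $\sigma_p\supseteq\kappa$
constructed in~\cite{Alm02}.

\begin{Cor}
  For pointlike sets and for idempotent pointlike sets, \pv{DA} is
  $\omega$-reducible, \pv{DO} and $\pv{DO}\cap\overline{\pv{Ab}}$ are
  $\kappa$-reducible, and $\pv{DO}\cap\overline{\pv G_p}$ is
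  $\sigma_p$-reducible.\qed
\end{Cor}

\end{document}
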